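# Limits on Lifetime Effects in the Spin Dynamics of the Cuprate Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract:** The incommensurate magnetic peaks of La$_{2-x}$Sr$_x$CuO$_4$ have been attributed to a simple band structure combined with a finite quasiparticle lifetime. We evaluate the spin response of this picture for all causal momentum independent self-energies at once, with an error that stays bounded as $T\to0$ and does not depend on the self-energy. We prove that no such self-energy makes the singular part of the peak higher than it is for the free band. The optimal bound on $\chi''/\omega$ grows as $T^{-1/2}$, or as $T^{-3/4}$ when the Fermi surface is exceptionally flat. The bound extends to smoothly anisotropic scattering rates. With an RPA enhancement it requires $\alpha\ge1/2$ (respectively $1/4$) in the scaling law $\chi=T^{-\alpha}\Phi(\omega/T)$.

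## 1 Introduction

The normal state of the CuO superconductors combines a Fermi surface with electronic excitations that are very short lived. It is natural to ask how much of the magnetic response follows from these two facts alone. In La$_{2-x}$Sr$_x$CuO$_4$ the low energy neutron scattering is concentrated in four peaks at $(\pi\pm\delta,\pi)$ and $(\pi,\pi\pm\delta)$. Monien [1] and Littlewood et al. [2] proposed that a tight binding band fixes the position of these peaks, while the marginal Fermi liquid self-energy [3] fixes their dependence on temperature and frequency. Related band calculations are given in [4,5]. The peaks have since been followed over a decade in temperature, at $x=0.14$ by Aeppli et al. [6] and at $x=0.22$ by Radaelli et al. [7]. Both experiments find nearly singular power laws.

The true self-energy is not known, and a calculation for one choice cannot tell us whether another would do better. The closest analytic work is that of Altshuler, Ioffe and Millis [8]. For quasiparticles with a scale dependent residue $Z$ they found $\chi''/\omega\propto\sqrt{Z/T}$ at a $2k_F$ wavevector. Later work has treated $2k_F$ critical points [9], flat portions of the Fermi surface [10], and numerically the Hubbard model [11]. Each of these studies concerns a particular self-energy.

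Here we treat all causal self-energies together. We first reduce the response to a line integral with a uniform error, Eq. (6). We then find the highest peak that any self-energy can produce, Eq. (12), and a general relation between height and width, Eq. (15). These three results are, to our knowledge, new. The remaining sections apply them to the CuO band and to the experiments. As in [1], the response is the particle-hole bubble of dressed propagators. The only vertex correction we consider is the static one of Section 6.

## 2 Dynamical structure factor for an arbitrary self-energy

We set $\hbar=k_B=1$ and measure lengths in lattice constants and energies in units of the hopping, with $T\le1$. The band $\epsilon_k$ is smooth and has a square integrable density of states $N(\epsilon)$, which allows logarithmic van Hove singularities. The spectral function is $P_{z(\nu)}(\epsilon_k)$, where

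$$P_z(\epsilon)=\frac{{\rm Im}\,z}{\pi|z-\epsilon|^2},\qquad z(\nu)=\nu+\mu-\Sigma(\nu).\tag{1}$$

We call $\Sigma$ causal if it is bounded and analytic for ${\rm Im}\,\nu>0$, continuous up to the real axis, and obeys ${\rm Im}\,\Sigma\le-\rho$ for some $\rho>0$. It may depend on $T$ in any way. The free band is the limit $\Sigma=-i\rho\to0$.

We work at $0\le\omega\le mT$ with $m$ fixed. **The constants $C$ and the error terms in Sections 2 and 3 do not depend on $T$, $\mu$, $\rho$ or $\Sigma$.**

The structure factor is proportional to $\chi_0''/(1-e^{-\omega/T})$, and per spin

$$L(q,\omega)\equiv\frac{\chi_0''(q,\omega)}{\omega}=\pi\int d\nu\,\varphi(\nu)\,\big\langle P_{z_-}(\epsilon_k)\,P_{z_+}(\epsilon_{k+q})\big\rangle ,\tag{2}$$

where $z_\pm=z(\nu\pm\omega/2)$ and the brackets denote the zone average. The thermal window is

$$\varphi(\nu)=\frac{f(\nu-\frac\omega2)-f(\nu+\frac\omega2)}{\omega}=\frac{\sinh(\omega/2T)}{2\omega\cosh\frac{\nu+\omega/2}{2T}\cosh\frac{\nu-\omega/2}{2T}},\tag{3}$$

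with $f$ the Fermi function. It is an even, strictly log-concave probability density. It is also the average of the translates of $\varphi_0=-f'$ by at most $\omega/2$.

The self-energy will enter only through the probability densities

$$w_s(\epsilon)=\int d\nu\,\varphi(\nu)P_{\zeta_s(\nu)}(\epsilon),\qquad \zeta_s=\tfrac{1-s}{2}z_-+\tfrac{1+s}{2}z_+,\qquad |s|\le1 .\tag{4}$$

At $\omega=0$ they all equal the thermally averaged spectral function. They obey

$$w_s(\epsilon)\le K P_{z_0}(\epsilon)\le\frac{K}{\pi\Gamma},\qquad z_0=z(2iT),\qquad \Gamma={\rm Im}\,z_0\ge2T,\tag{5}$$

where $K$ depends only on $m$, and $K=\pi/2$ at $\omega=0$.

To see this, note that $\cosh^2x\ge1+x^2$ gives $\varphi_0\le\frac\pi2P_{2iT}$. Since $|\varphi_0'|\le\varphi_0/T$, both $\varphi$ and its translates by $\pm\omega/2$ are at most $\frac\pi2e^mP_{2iT}$. The function $P_{\zeta_s(\nu)}(\epsilon)$ is bounded and harmonic in $\nu$, so $w_s\le\frac\pi2e^mP_{\zeta_s(2iT)}$. We now use the Schwarz–Pick inequality, which says that for any analytic map $z$ of the upper half plane into itself

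$$\frac{|z(\nu)-z(\nu')|^2}{{\rm Im}\,z(\nu)\,{\rm Im}\,z(\nu')}\le\frac{|\nu-\nu'|^2}{{\rm Im}\,\nu\,{\rm Im}\,\nu'} .$$

It places $z(2iT\pm\omega/2)$ in a hyperbolic disc about $z_0$ whose radius depends only on $m$. The disc is convex and so contains $\zeta_s(2iT)$. Harnack's inequality then gives Eq. (5).

Let $\mathcal H$ be the curve $\epsilon_k=\epsilon_{k+q}$, with arc length $l$, and put $v=\nabla\epsilon_k$, $v'=\nabla\epsilon_{k+q}$. We assume:

1. On $\mathcal H$ the velocities $v$ and $v'$ are nonzero and never point in the same direction.
2. At each point of $\mathcal H$, one of the first $n$ derivatives of $\epsilon_k$ along $\mathcal H$ is nonzero.
3. For real $\nu$, $|z_+-z_-|\le\eta$, where $\eta$ is a constant fixed below by the band and $q$.

The first two conditions concern the band alone and are verified in Section 4. The third is empty at $\omega=0$. Under these conditions

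$$L(q,\omega)=\frac1{4\pi}\oint_{\mathcal H}\frac{dl}{|v'-v|}\,w_{s(l)}(\epsilon_k)+O(1),\qquad s(l)=\frac{|v|-|v'|}{|v|+|v'|}.\tag{6}$$

The error is uniform on compact sets of $q$ on which conditions 1 and 2 hold.

For the proof, put $E=(\epsilon_{k+q}+\epsilon_k)/2$ and $D=(\epsilon_{k+q}-\epsilon_k)/2$. By condition 1, $\epsilon_k$ decreases and $\epsilon_{k+q}$ increases along the vector field $v'/|v'|-v/|v|$. For small $\eta$ its flow lines therefore define coordinates $(l,D)$ on the strip $|D|\le2\eta$. In the strip $|\partial_DE|\le s_0<1$, and on $\mathcal H$ we have $\partial_DE=-s(l)$. The measure is $J\,dl\,dD$ with $J(l,0)=1/(2\pi^2|v'-v|)$. Let $\psi(D)$ be a smooth cutoff, equal to 1 for $|D|\le\eta$ and to 0 for $|D|\ge2\eta$. Write $y_\pm={\rm Im}\,z_\pm$.

*Step 1: momenta with $|D|\ge\eta$.* By condition 3, one of $|z_--\epsilon_k|$ and $|z_+-\epsilon_{k+q}|$ is at least $\eta/2$. Suppose it is the second; the other case is symmetric. Then $P_{z_+}(\epsilon_{k+q})\le Cy_+^{1/2}$. The Cauchy–Schwarz inequality, with $(\int NP_z)^2\le\int N^2P_z$, bounds the contribution to Eq. (2) by

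$$C\Big(\int\varphi\,y_+\,d\nu\Big)^{1/2}\Big(\int w_{-1}N^2\,d\epsilon\Big)^{1/2}.$$

The first integral is at most $C\int P_{2iT}\,{\rm Im}\,z\,d\nu=C(\Gamma-2T)$. The second is at most $C/\Gamma$ by Eq. (5). The product is $O(1)$.

*Step 2: time representation.* In the remaining part we insert, for both factors,

$$P_{z_\pm}(\epsilon)=\frac1{2\pi}\int d\tau_\pm\,e^{i\tau_\pm({\rm Re}\,z_\pm-\epsilon)-|\tau_\pm|y_\pm}.$$

The momentum integral becomes $\langle\psi\,e^{-i(\tau E+\tau'D)}\rangle$, with $\tau=\tau_++\tau_-$ and $\tau'=\tau_+-\tau_-$. The other factors have modulus at most one.

Choose $s_0<s_1<s_2<1$ and a smooth $\beta(s)$, equal to 1 for $|s|\le s_1$ and to 0 for $|s|\ge s_2$. Where $\beta(\tau'/\tau)\ne1$, the $D$ derivative of the phase has modulus at least $(1-s_0/s_1)|\tau'|$. Three integrations by parts bound the momentum integral there by $C(1+|\tau|+|\tau'|)^{-3}$, so the part weighted by $1-\beta$ is $O(1)$.

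In the other part the two times have the same sign, and the two signs give complex conjugate terms. With $\tau'=s\tau$ we obtain

$$L=\frac1{4\pi}{\rm Re}\int_0^\infty\tau\,d\tau\int ds\,\beta(s)M(\tau,s)\big\langle\psi\,e^{-i\tau(E+sD)}\big\rangle+O(1),\tag{7}$$

where $M(\tau,s)=\int\varphi\,e^{i\tau\zeta_s}d\nu$.

*Step 3: causality.* The poles of $\varphi$ have $|{\rm Im}\,\nu|\ge\pi T$, so the contour in $M$ can be moved to ${\rm Im}\,\nu=\pi T/2$. On this line $\int|\varphi|\le\int|\varphi_0|=\pi/2$ and ${\rm Im}\,\zeta_s\ge\pi T/2$. For $|s|\le s_2$, the Schwarz–Pick inequality gives

$$|z_+-z_-|\le\frac{2m}{\pi}\sqrt{y_+y_-}\le\frac{2m}{\pi\sqrt{1-s_2^2}}\,{\rm Im}\,\zeta_s .$$

Each $s$ derivative of $M$ brings down a factor $i\tau(z_+-z_-)/2$. Since $x^je^{-x/2}$ is bounded for $x\ge0$,

$$|\partial_s^jM(\tau,s)|\le C_j\,e^{-\pi T\tau/4}.\tag{8}$$

This estimate is what makes the error independent of $\Sigma$.

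*Step 4: stationary phase.* Write $E(l,D)=E(l,0)-D\,\tilde s(l,D)$, where $\tilde s$ is smooth and $\tilde s(l,0)=s(l)$. Substituting $s=\tilde s+x$ turns the phase in Eq. (7) into $E(l,0)+xD$. The amplitude $B=\beta MJ\psi$ has compact support and, by Eq. (8), uniformly bounded derivatives. Fourier transformation in $x$ and Taylor's formula in $D$ give

$$\int dx\,dD\,B\,e^{-i\tau xD}=\frac{2\pi}{\tau}\Big[B-\frac i\tau\,\partial_x\partial_DB\Big]_{x=D=0}+O(\tau^{-3}).$$

Under condition 2, van der Corput's lemma [12] states that $\oint dl\,h\,e^{-i\tau E(l,0)}=O(\tau^{-1/n}\|h\|_{C^1})$. The second term therefore contributes $O(\tau^{-1-1/n})$ to the $\tau$ integrand of Eq. (7), and the remainder contributes $O(\tau^{-2})$. Both are integrable over $\tau>1$. The range $\tau<1$ contributes $O(1)$ to the exact integral and to its leading term. Hence

$$L=\frac12{\rm Re}\int_0^\infty d\tau\oint dl\,J(l,0)\,M(\tau,s(l))\,e^{-i\tau E(l,0)}+O(1).\tag{9}$$

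Since $w_s(\epsilon)=\pi^{-1}{\rm Re}\int_0^\infty M(\tau,s)e^{-i\tau\epsilon}d\tau$, this is Eq. (6). ∎

Applying van der Corput's lemma and Eq. (8) to Eq. (9) gives the general bound

$$L(q,\omega)\le C\,T^{-\gamma},\qquad\gamma=1-1/n .\tag{10}$$

The peaks come from the stationary points of $\epsilon_k$ on $\mathcal H$, where the Fermi surface can touch its translate by $q$. Near such a point let $\epsilon_k-e_j\simeq\sigma_jh_jl^n$, with $\sigma_j=\pm1$, $h_j>0$ and $n=2$ or $4$. Its contribution to $L$ is $c_jI_j$, where

$$c_j=\frac{1}{2\pi n\,|v'-v|\,h_j^{1/n}},\qquad I_j=\int d\epsilon\,w_{s_j}(\epsilon)\,[\sigma_j(\epsilon-e_j)]_+^{-\gamma},\tag{11}$$

and $x_+^{-\gamma}$ is zero for $x<0$.

To obtain this, choose a coordinate $u$ with $\epsilon_k-e_j=\sigma_ju^n$ in Eq. (9), and freeze the amplitude at $u=0$. The frozen term gives Eq. (11). The part of the amplitude that is odd in $u$ integrates to zero, so the correction is $O(\tau^{-3/n}e^{-\pi T\tau/4})$. After the $\tau$ integration this is $O(1)$ for $n=2$ and $O(T^{-1/4})$ for $n=4$. The rest of the curve contributes $O(1)$.

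Finally, Eq. (5) implies $I_j\le C|z_0-e_j|^{-\gamma}$. Only stationary points with energy close to $z_0$ can therefore give a large response.

## 3 Can lifetime effects raise the peaks?

The answer is not obvious. The free lineshape is strongly asymmetric, and a self-energy with structure on the scale of $T$ might move its singular weight toward the center of the thermal window. For $0<\gamma<1$ define

$$I(e)=\int d\epsilon\,w_s(\epsilon)(\epsilon-e)_+^{-\gamma},\qquad F(x)=\int d\nu\,\varphi(\nu)(\nu-x)_+^{-\gamma},$$

and let $F_*=\max_xF(x)$. The free band has $I(e)=F(e-\mu-s\omega/2)$. We show that for every causal self-energy, and all $e$, $s$, $\omega$ and $T$,

$$I(e)<F_* .\tag{12}$$

The free band attains $F_*$, so the constant is optimal. The case $\sigma_j=-1$ follows on replacing $\zeta_s(\nu)$ by $-\overline{\zeta_s(-\bar\nu)}$.

The proof uses only that $\zeta=\zeta_s$ is analytic, has positive imaginary part, and equals $\nu+O(1)$. With principal branches, the two functions

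$$u=\frac{{\rm Im}\,[e^{i\pi\gamma}(\zeta-e)^{-\gamma}]}{\sin\pi\gamma},\qquad\tilde u=-\frac{{\rm Im}\,(\zeta-e)^{-\gamma}}{\sin\pi\gamma}$$

are positive. The first is the Poisson integral of $(\epsilon-e)_+^{-\gamma}$, so $I(e)=\int\varphi\,u\,d\nu$.

For real $x$, the function $(\zeta(\nu)-e)^{-\gamma}(\nu-x)^{\gamma-1}$ is analytic in the upper half plane and behaves as $1/\nu$ at infinity. Its symmetric integral along the real axis is therefore $-i\pi$. The imaginary part of this identity reads

$$\frac{\sin\pi\gamma}{\pi}\int_{-\infty}^x\frac{u(\nu)\,d\nu}{(x-\nu)^{1-\gamma}}+\frac{\sin\pi\gamma}{\pi}\int_x^\infty\frac{\tilde u(\nu)\,d\nu}{(\nu-x)^{1-\gamma}}=1 .\tag{13}$$

Call the first term $R(x)$. Both terms are positive, so $0<R(x)<1$.

Next, $F$ has a single maximum. An integration by parts gives

$$\frac{F'(x)}{\varphi(x)}=\gamma\int_0^\infty\Big[\frac{\varphi(x+y)}{\varphi(x)}-1\Big]\frac{dy}{y^{1+\gamma}},$$

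which decreases strictly in $x$ because $\varphi$ is strictly log-concave. Since $F$ is positive and vanishes at $\pm\infty$, its derivative changes sign exactly once, at a point $x_*$. (This is an instance of Ibragimov's theorem on log-concave convolutions [13].)

Abel's inversion formula is

$$\varphi(\nu)=-\frac{\sin\pi\gamma}{\pi}\int_\nu^\infty F'(x)(x-\nu)^{\gamma-1}dx .$$

Inserting it into $\int\varphi\,u$ gives $I(e)=-\int F'R\,dx$. The interchange of integrals is allowed because $\int|F'|=2F_*$ and $R<1$. Thus

$$F_*-I(e)=\int_{-\infty}^{x_*}|F'|\,R\,dx+\int_{x_*}^\infty|F'|\,(1-R)\,dx>0 ,\tag{14}$$

which proves Eq. (12). ∎

For the generic case $\gamma=1/2$, the free lineshape at $\omega=0$ is $F(x)=-\sqrt{\pi/T}\,{\rm Li}_{-1/2}(-e^{-x/T})$. At any frequency $F_*\le2\sqrt{\varphi(0)}$, where $\varphi(0)=\tanh(\omega/4T)/\omega$. This follows from the elementary bound $\int p(x)\,x_+^{-1/2}dx\le2\|p\|_\infty^{1/2}$ for a probability density $p$.

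The height and the width of the peak are both controlled by the single number $\Gamma=2T-{\rm Im}\,\Sigma(2iT)$. For $\gamma=1/2$ let $I_*=\max_eI(e)$, and let $\Delta$ be the length of the interval around the maximum on which $I\ge I_*/2$. Then

$$I_*\asymp\Gamma^{-1/2},\qquad\Delta\asymp\Gamma ,\tag{15}$$

where $\asymp$ denotes upper and lower bounds with constants depending only on $m$. The four bounds are obtained as follows.

- The elementary bound and Eq. (5) give $I_*\le2(K/\pi\Gamma)^{1/2}$.
- By Eq. (5), at least half the weight of $w_s$ lies within $A\Gamma$ of ${\rm Re}\,z_0$, for some $A=A(m)$. Hence $I({\rm Re}\,z_0-A\Gamma)\ge\frac12(2A\Gamma)^{-1/2}$.
- The integral of $I$ over any interval of length $\Delta$ is at most $2\sqrt\Delta$, so $\Delta\le16/I_*^2$.
- We have $|I(e)-I(e')|\le2\|w_s\|_\infty|e-e'|^{1/2}$, so $\Delta\ge2(\pi\Gamma I_*/4K)^2$.

At $\omega=0$ one may take $A=2$, which gives $\frac14\le I_*\sqrt\Gamma\le\sqrt2$.

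## 4 Incommensurate peaks of the CuO band

We now take the tight binding band

$$\epsilon_k=-2t(\cos k_x+\cos k_y-r\cos k_x\cos k_y),\qquad0\le r=2t'/t<1 ,\tag{16}$$

and the line $q=(\pi-\delta,\pi)$ considered in [1], with $0<\delta<\pi$. Put $a=\sin(\delta/2)$, $b=\cos(\delta/2)$, $p=k+q/2$ and $c=\cos p_x$. Then

$$E=-2t(ac-rb\sin p_x\sin p_y),\qquad D=2t\,[\,b\sin p_x+(1-rac)\sin p_y].$$

The curve $\mathcal H$ is $\sin p_y=-b\sin p_x/(1-rac)$. Because $b|\sin p_x|+rac\le\sqrt{b^2+r^2a^2}<1$, it consists of two smooth branches on which $\cos p_y\ne0$. The $y$ components of $v$ and $v'$ are

$$\mp2t\cos p_y\,[1-r(ac\pm b\sin p_x)].$$

They are nonzero and of opposite sign, so condition 1 holds.

On either branch the energy is

$$\mathcal E(c)=-2t\Big[ac+\frac{rb^2(1-c^2)}{1-rac}\Big],\tag{17}$$

with

$$\mathcal E''(c)=\frac{4trb^2(1-r^2a^2)}{(1-rac)^3},\qquad\mathcal E'(\pm1)=-2t\,\frac{a\pm ra^2\mp2r}{1\mp ra}.$$

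Equation (6) becomes a single quadrature,

$$L=\frac1{8\pi t}\int_{-\pi}^{\pi}\frac{w_s(\mathcal E(\cos p_x))\,dp_x}{\sqrt{(1-ra\cos p_x)^2-b^2\sin^2p_x}}+O(1).\tag{18}$$

The stationary points are $p_x=0$ and $p_x=\pi$, with energies $e_\pm=\mp2ta$, and at most one further pair $\pm p_x$ at the minimum of the convex function $\mathcal E$. These three energies are distinct. Every stationary point is quadratic, except $p_x=0$ when $a+ra^2=2r$. In that flat case

$$\mathcal E-e_+\simeq\frac{tr\,p_x^4}{2(1-ra)}.$$

Condition 2 therefore holds with $n=4$ always, and with $n=2$ away from the flat case. No restriction on $\mu$ is needed, so the van Hove filling is included.

The peak at $p_x=0$ lies at $e_+\simeq{\rm Re}\,z_0$. For the free band this is the known position $\delta=2\arcsin(|\mu|/2t)$ [14]. At these points $k+q\equiv-k$, so $s=0$. If the case is not flat and $z_0$ stays a fixed distance from the other stationary energies, then

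$$L=W_+I_++O(1),\qquad W_+=\frac1{8\pi t^{3/2}\sqrt{(1-ra)\,|a+ra^2-2r|}},\tag{19}$$

where $I_+$ is the integral in Eq. (11) with $\gamma=1/2$ and $\sigma={\rm sgn}(a+ra^2-2r)$. Combining this with Eq. (12) gives, for the supremum over all such $\mu$ and $\Sigma$,

$$\sup_{\mu,\Sigma}\frac{\chi_0''(q,\omega)}{\omega}=W_+F_*+O(1)\le2W_+\sqrt{\frac{\tanh(\omega/4T)}{\omega}}+O(1).\tag{20}$$

The leading term is the peak height of the free band. If $z_0$ is unrestricted, it can still be close to only one stationary energy. The upper bound then holds with $W_+$ replaced by the largest of the (at most three) weights. A scan in $\delta$ is a scan in $e_+$, so the momentum width of the peak is $\Delta/tb$ when $\Delta\ll t$.

As an example take the causal marginal Fermi liquid form

$$\Sigma(\nu)=\lambda\Big[\nu\ln\frac{T-i\nu}{\omega_c-i\nu}-\frac{i\pi T}2\Big],\qquad T<\omega_c ,\tag{21}$$

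and let $Z^{-1}=1+\lambda\ln(\omega_c/T)$. Condition 3 holds at low $T$, since $|z_+-z_-|=O(\omega/Z)$. At fixed $\nu/T$ and $\omega/T$ we have $Z(\zeta_0-\mu)/T\to\nu/T$ as $T\to0$, and $\Gamma\simeq2T/Z$.

Now write $I(e)={\rm Re}\int\varphi\,(\zeta_0-e)^{-1/2}d\nu$ and move the contour as in Step 3. There Harnack's inequality gives ${\rm Im}\,\zeta_0\ge\Gamma/[C(1+|\nu|^2/T^2)]$. Dominated convergence then yields, uniformly in $e$,

$$I(e)=\sqrt Z\,\big[F\big(Z(e-\mu)\big)+o(T^{-1/2})\big].\tag{22}$$

The height varies as $[T\ln(\omega_c/T)]^{-1/2}$, in agreement with the estimate of [8], and the width varies as $T\ln(\omega_c/T)$. Asymptotically the peak has the free shape. It is broadened by the mass enhancement rather than by the scattering rate.

## 5 Anisotropic scattering rates

Photoemission shows that the scattering rate varies around the Fermi surface [15]. We therefore consider a finite sum

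$$\Sigma(k,\nu)=\sum_ig_i(k)\,\Sigma_i(\nu),\tag{23}$$

where the $g_i$ are fixed smooth positive functions. Each $\Sigma_i$ is causal, and ${\rm Re}\,\Sigma_i(2iT)=0$; real constants are counted as part of the band. The critical points of the band are taken to be nondegenerate.

In place of condition 3, we require that $\omega$ and all $|\Sigma_i(\nu)|$ are below a small constant $\eta'$ for real $|\nu|\le\Lambda+\omega$, where $e^{-\Lambda/T}\le\rho^2$. This allows an anisotropic marginal Fermi liquid with weak anisotropic elastic scattering.

Equations (6), (10) and (11) then remain valid with $z_-=z(k,\nu-\omega/2)$ and $z_+=z(k+q,\nu+\omega/2)$, and with $O(1)$ replaced by $O(\ln(2/T))$. The proof changes as follows.

- The terms discarded in Steps 1 and 2 are at most $C/\rho^2$ at each $\nu$. Frequencies $|\nu|>\Lambda$ have weight at most $Ce^{-\Lambda/T}$, so they contribute $O(1)$.
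- In Step 1, for $|\nu|\le\Lambda$, one factor is at most $2/\pi\eta$. The thermal average of the other is at most $CP_{z(k,2iT)}(\epsilon_k)$, or the same with $k+q$ in place of $k$. Here $z(k,2iT)=\mu+i\Gamma_k$, and the $\Gamma_k\ge2T$ agree for different $k$ up to constant factors. The zone average is $O(\ln(2/T))$.
- In Step 2 we include the self-energy in the phase. Its $k$ derivatives are $O(\eta')$ and the exponential still has modulus at most one. The integrations by parts go through as before.
- In Step 3, $M$ also depends on $k$. On the shifted contour, the Schwarz–Pick inequality for $-\Sigma_i$ gives $|\Sigma_i|\le C(1+|\nu|/T)^2|{\rm Im}\,\Sigma_i|$. Hence $z_\pm-\mu$ and its $k$ derivatives are bounded by $C(1+|\nu|/T)^2y_\pm$. Also ${\rm Im}\,\zeta_s\ge(1-s_2)(y_++y_-)/2$. The decay of $\varphi$ absorbs the powers of $|\nu|/T$, so Eq. (8) holds for mixed $s$ and $k$ derivatives.

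Step 4 is unchanged. At each stationary point $\zeta_s$ still has the three properties used in Section 3. The bound $c_jI_j<c_jF_*$ therefore holds here as well.

## 6 Reexamination of the neutron scattering data

The usual way to obtain a larger response is a Stoner factor, $\chi=\chi_0/(1-U\chi_0)$. We allow the real vertex $U$ to depend arbitrarily on $q$ and $T$, provided it stays bounded. Inverting this relation gives $\chi_0''=\chi''/|1+U\chi|^2$.

Let $\chi'$ be the static susceptibility at the peak, and let $\omega_{sf}=\lim_{\omega\to0}\omega\chi'/\chi''$ be the spin relaxation rate. If $\chi'$ stays bounded away from zero, Eq. (10) gives

$$\chi'\,\omega_{sf}=\frac1{(U+1/\chi')^2\,L(q,0)}\ge\frac{T^{\gamma}}{C}.\tag{24}$$

This holds however close the system is to the magnetic instability. The scaling law $\chi=T^{-\alpha}\Phi(\omega/T)$, with $\alpha\ge0$ and $\chi''$ linear at small $\omega$, means $\chi'\propto T^{-\alpha}$ and $\omega_{sf}\propto T$. It is therefore possible only if

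$$\alpha\ge1-\gamma .\tag{25}$$

We collect the limits and the measured exponents in Table 1.

| | generic peak | flat case | $x=0.14$ [6] | $x=0.22$ [7] |
|---|---|---|---|---|
| exponent of $1/T$ in $\chi''/\omega$ (theory: no enhancement) | $\le1/2$ | $\le3/4$ | $1.94\pm0.06$ | $1.32\pm0.10$ |
| $\alpha$ (theory: RPA) | $\ge1/2$ | $\ge1/4$ | | $0.32\pm0.10$ |

*Table 1: Limits for the band (16), compared with experiment. The entry 1.32 is $1+\alpha$.*

The comparison leads to three statements.

- For no causal self-energy can either measured power law be the low temperature behavior of the band with lifetime effects alone.
- By Eq. (15), lifetime effects make the height of a generic peak vary as the inverse square root of its width. The measured power at $x=0.14$ is $-3\pm0.3$ [6].
- At $x=0.22$, the measured $\alpha$ lies about two standard errors below the smallest value allowed for a generic peak in the RPA. This disfavors such a description but does not exclude it. The flat case remains allowed; for $\delta=\pi/4$ it requires $t'/t\simeq0.10$.

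These statements concern asymptotic laws. The experiments cover a finite range of temperature, in which the constants and the bounded background can matter.

## 7 Conclusions

Up to a bounded background, the spin response of a two dimensional band with a local self-energy is a line integral of the thermally averaged spectral function. The free band gives the highest possible incommensurate peak. For a generic peak, damping and mass enhancement set the height and the width through the self-energy at one imaginary frequency.

The band picture of [1,2] can thus account for the position of the peaks, but no choice of lifetime yields the singular laws measured later. A Stoner enhancement can give a stronger divergence, subject to Eq. (25). A theory that violates this limit needs an ingredient outside our assumptions. Possibilities are a singular or frequency dependent vertex, a self-energy with sharp momentum structure, a more strongly nested Fermi surface, or the spatial inhomogeneity proposed in [7].
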